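\documentclass{amsart}
\usepackage{times,mathrsfs,amssymb}

\newcounter{lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[lemma]{Lemma}
\newtheorem{Proposition}[lemma]{Proposition}
\newtheorem{Corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[lemma]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\V{\mathbb V}
\def\g{\mathfrak g}
\def\sC{\mathscr C}
\def\sD{\mathscr D}
\def\sH{\mathscr H}
\def\sL{\mathscr L}
\def\sU{\mathscr U}
\def\sZ{\mathscr Z}
\def\GL{\mathrm{GL}}
\def\Gal{\mathrm{Gal}}
\def\wt{\widetilde}
\def\ol{\overline}

\begin{document}
\title[Modular units in higher dimension]{Modular units and boundary
  divisors in congruence towers of dimension greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $U$ be a smooth complex quasi-projective variety with a
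  polarizable integral variation of Hodge structure, and let $U_N$ be
  its cover of level $N$. For modular curves, the rank of the group of
  units on $U_N$ is unbounded. We prove that this is a phenomenon of
  dimension one: up to a group of finite rank, the units of all levels
  are products of functions of one-dimensional period maps. If no
  simple factor of the monodromy group has a one-dimensional period
  map, then the units of all levels form a finitely generated group
  modulo constants. This applies to the complement of any divisor in
  an irreducible Shimura variety of dimension at least $2$. The proof
  combines the Hodge index theorem with a compactness property of
  averaging operators on the adelic monodromy group.
\end{abstract}

\maketitle

\section{Introduction}
Let $U$ be a smooth connected quasi-projective variety over $\C$ and
let $\V$ be a polarizable variation of $\Z$-Hodge structure on $U$, for
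example the first cohomology of an abelian scheme. (Finite direct sums
of pure variations are allowed.) The subject of this paper is the
supply of invertible regular functions on the covers of $U$ obtained by
adding level structures to $\V$.

To state the problem, let $V\simeq\Z^r$ be a fiber of $\V$, let
$\Gamma\subseteq\GL(V)$ be the monodromy group, and let $\Gamma(N)$ be
the kernel of $\Gamma\to\GL(V/NV)$. We write $U_N\to U$ for the
connected \'etale cover with group $\Gamma/\Gamma(N)$, and set
$$
\sU(N):=\mathcal O(U_N)^\times/\C^\times, \qquad
\sU:=\bigcup_N\sU(N).
$$
The elements of $\sU$ will be called \emph{modular units}. Each
$\sU(N)$ is free of finite rank. When $U$ is a modular curve, the
Manin--Drinfeld theorem says that this rank is one less than the number
of cusps of $U_N$. Thus $\sU$ has infinite rank, and $\sU\otimes\Q$ is
spanned by the Siegel units \cite{Kubert-Lang}. Elliptic units and
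Kato's Euler system both depend on the fact that new units keep
appearing as the level grows. The problem we consider is whether this
ever happens on a variety of higher dimension, for a reason other than
a map to a curve. The following is known.
\begin{enumerate}
\item[(a)] An irreducible Shimura variety of dimension at least $2$ has
  no nonconstant units at any level, since its Baily--Borel boundary
  has codimension at least $2$ \cite{Baily-Borel}. There are none on
  the level covers of $\mathcal M_g$ for $g\ge3$ either, and Hain
  \cite{Hain} showed that their first Betti numbers vanish.
\item[(b)] Units do appear when a divisor is removed. De Shalit and
  Goren \cite{deShalit-Goren} used quotients of theta constants, which
  are units away from Humbert surfaces, to look for analogues of
  elliptic units in genus $2$. Borcherds \cite{Borcherds} constructed
  many units on complements of Heegner divisors, and Bruinier
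  \cite{Bruinier} proved for a class of orthogonal groups that all
  forms with Heegner divisors arise in this way. These results concern
  one level at a time.
\item[(c)] Even when the divisor is fixed, raising the level can create
  units. McCarthy \cite{McCarthy} showed that the level $N$ cover of
  $\mathcal M_2$ has positive first Betti number if $2|N$ or $3|N$.
  Kordek and Margalit \cite{Kordek-Margalit} computed the first Betti
  number of the braid group of level $4$, which exceeds that of level
  $2$.
\item[(d)] The closest finiteness theorem is due to Cl\'ery and
  Gritsenko \cite{Clery-Gritsenko}. Among the congruence subgroups of
  Hecke type of the paramodular groups of genus $2$, they found exactly
  eight modular forms whose divisor is the orbit of the diagonal, with
  multiplicity one.
\end{enumerate}

We shall answer the question in the negative, for every $U$ and every
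$\V$. In particular, $\Gamma$ need not be arithmetic, and the boundary
of $U$ need not consist of special divisors.

Let $G$ be the Zariski closure of $\Gamma(3)$. It is a connected
semisimple group over $\Q$ (see \cite[\S4.2]{Deligne} and
\cite[\S7]{Schmid}). Write
$$
\mathrm{Lie}\,G=\g_1\oplus\cdots\oplus\g_s
$$
as a sum of $\Q$-simple ideals. Since $G$ is normal in the generic
Mumford--Tate group \cite{Andre}, each $\g_i$ defines a subvariation of
$\mathrm{End}(\V_\Q)$ on $U_3$. Let $d_i$ be the generic rank of the
period map of $\g_i$. We have $d_i\ge1$, because a variation with
constant period map has finite monodromy. If $d_i=1$, then near a
general point this period map is a function of one holomorphic
coordinate $t_i$, and we put
$$
\sU_i:=\{u\in\sU:~du\wedge dt_i=0\}.
$$
Our first theorem says that these groups account for all the growth.

\begin{Theorem} \label{theorem: structure}
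  The quotient of $\sU$ by the subgroup generated by the groups $\sU_i$
  with $d_i=1$ has finite rank.
\end{Theorem}

If there is no such $i$, we obtain finite generation. We can then also
bound all homological relations among boundary divisors, whether or not
they come from units. Let $\ol U_N$ be a smooth projective
compactification of $U_N$.

\begin{Theorem} \label{theorem: finite generation}
  Assume that $d_i\ge2$ for all $i$.
  \begin{enumerate}
  \item[(a)] The group $\sU$ is finitely generated. That is, there is
    an integer $N_0$ such that every modular unit of every level
    already has level $N_0$.
  \item[(b)] The difference $b_1(U_N)-b_1(\ol U_N)$ is bounded
    independently of $N$. Equivalently, the linear relations in
    $H^2(\ol U_N,\Q)$ among the boundary divisors form a space of
    bounded dimension.
  \end{enumerate}
\end{Theorem}

\begin{Remark}
  The hypothesis is unchanged when $U$ is replaced by a dense open
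  subset. It holds, for instance, for an abelian scheme whose monodromy
  is Zariski dense in $\mathrm{Sp}_{2g}$ and which has at least two
  moduli. It is essential that the covers be congruence covers. Indeed,
  $\mathcal M_{0,6}$ is a finite cover of $\mathcal M_2$ and maps onto
  $\mathcal M_{0,4}$, so the Fermat curves give covers of
  $\mathcal M_2$ with unit groups of arbitrarily large rank.
\end{Remark}

For Shimura varieties, Theorem \ref{theorem: finite generation} takes
the following form.

\begin{Theorem} \label{theorem: Shimura}
  Let $\mathbf G$ be a simply connected $\Q$-simple group whose
  symmetric space $\sD$ is a Hermitian domain of dimension at least
  $2$. Let $\Lambda\subset\mathbf G(\Q)$ be a congruence subgroup and
  let $H\subset\sD$ be the preimage of an algebraic divisor on
  $\Lambda\backslash\sD$. Then the modular functions of all congruence
  levels whose zeros and poles lie on $H$ form a finitely generated
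  group modulo constants. If $\mathbf G$ has real rank at least $2$,
  then $b_1(\Lambda'\backslash(\sD\setminus H))$ is bounded as
  $\Lambda'$ runs through the congruence subgroups of $\Lambda$.
\end{Theorem}

Hilbert, Siegel, unitary and orthogonal modular varieties are all
included, compact or not. Here is an application in which the period
maps are usually far from dominant.

\begin{Corollary} \label{corollary: hypersurfaces}
  Let $U$ be the space of smooth hypersurfaces of degree $d\ge2$ in
  $\mathbb P^{n+1}$, $n\ge1$, and let $\V$ be their primitive
  cohomology. Then $\sU$ is finitely generated if and only if
  $(n,d)\ne(1,3)$.
\end{Corollary}

\begin{Remark}
  Our proof gives no bound for $N_0$. It also does not decide which of
  the groups $\sU_i$ have infinite rank. That is a question about
  torsion points on Jacobians of curves, and intersection numbers do
  not detect it.
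\end{Remark}

Theorem \ref{theorem: structure} may be compared with Arapura's theorem
\cite{Arapura}, by which the growth of $H^1$ in abelian covers is
explained by maps to curves. One ingredient of our proof is the
principle that a curve with small fundamental group cannot have
positive self-intersection. This goes back to Nori's weak Lefschetz
theorem \cite{Nori-Zariski}, and we treat the borderline case with a
theorem of Totaro \cite{Totaro}. The other ingredient is strong
approximation \cite{Nori}, together with a use of the Plancherel
formula in the manner of Sarnak and Xue \cite{Sarnak-Xue}.

\section{The groups $L[m]$}
We call a connected $\Q$-subgroup $L$ of $\GL(V_\Q)$ \emph{admissible}
if its radical is unipotent, or equivalently, if it has no nontrivial
character over $\ol\Q$. A group generated by admissible groups is
admissible. For such a group, put
$L(\Z_p)=L(\Q_p)\cap\GL(V\otimes\Z_p)$, and let $L_p^+$ be the subgroup
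generated by the pro-$p$ subgroups of $L(\Z_p)$. It contains the kernel
of reduction modulo $p$. For a positive integer $m$, define
$$
L[m]:=\Big\{g\in\prod_pL_p^+:~g\equiv1\bmod m\Big\}.
$$
We have $L[m]\subseteq L'[m]$ whenever $L\subseteq L'$, and an element
of $\GL(V\otimes\widehat\Z)$ that normalizes $L$ also normalizes
$L[m]$. The closure in $\GL(V\otimes\widehat\Z)$ of a subgroup $\Delta$
of $\GL(V)$ is denoted by $\ol\Delta$.

We need Nori's strong approximation theorem \cite[Theorem 5.4]{Nori}.
It states that if a finitely generated subgroup of $\GL_n(\Z)$ has
Zariski closure $A$, and $A(\C)$ is connected and simply connected,
then the closure of the subgroup in $A(\widehat\Z)$ is open.

\begin{Lemma} \label{lemma: approximation}
  Let $L$ be admissible.
  \begin{enumerate}
  \item[(a)] The index $[L(\Z_p):L_p^+]$ is bounded independently of
    $p$.
  \item[(b)] If $\Delta\subseteq\GL(V)$ is finitely generated with
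    Zariski closure $L$, then $L[m]$ is an open subgroup of $\ol\Delta$
    for all sufficiently divisible $m$.
  \item[(c)] If in addition $L$ is semisimple, then $\ol\Delta$ has
    only finitely many continuous characters.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  The universal cover $\wt L\to L$ is a central isogeny over $\Q$, with
  kernel $\mu$ of order $e$, say. For almost all $p$, the group
  $\wt L(\Z_p)$ is an extension, with pro-$p$ kernel, of the group of
  $\F_p$-points of a simply connected semisimple group. By Steinberg's
  theorem the latter is generated by elements of $p$-power order, so
  $\wt L(\Z_p)$ is generated by pro-$p$ subgroups. Its image in
  $L(\Z_p)$ is normal of index at most $\#H^1(\F_p,\mu)\le e$. For
  large $p$ this image is therefore $L_p^+$, which proves Part (a).

  The homomorphism $\Delta\to H^1(\Q,\mu)$ has finite image. Hence the
  preimage of $\Delta$ in $\wt L(\Q)$ is finitely generated and Zariski
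  dense. It is bounded at every prime and integral at almost every
  prime, so it preserves a lattice in a faithful representation of
  $\wt L$. By Nori's theorem and the previous paragraph, $\ol\Delta$
  contains $L[m]$ for some $m$. The kernels of the maps
  $\Delta\to L(\Z_p)/L_p^+$ have bounded index, and a finitely
  generated group has only finitely many subgroups of a given index.
  Thus $L[m]$ has finite index in $\ol\Delta$, and Part (b) follows.

  If $L$ is semisimple, each factor of $L[m]$ has a perfect Lie algebra
  and so has finite abelianization. For almost all $p$ the factor is a
  quotient of $\wt L(\Z_p)$, which is perfect. This gives Part (c).
\end{proof}

For a compact group $M$ acting unitarily on a Hilbert space, let $P_M$
be the operator of averaging over $M$, that is, the orthogonal
projection onto the $M$-fixed vectors.

\begin{Lemma} \label{lemma: compactness}
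  Let $L$ be generated by two admissible groups $L_1$ and $L_2$. Let
  $m$ be a positive integer and let $J$ be the closed group generated
  by $L_1[m]$ and $L_2[m]$. For every $\epsilon>0$ there is an integer
  $m'$ such that $L[m']\subseteq J$ and
  $$
  \big\|P_{L_1[m]}P_{L_2[m]}(1-P_{L[m']})\big\|\le\epsilon
  $$
  in every continuous unitary representation of $J$.
\end{Lemma}

\begin{proof}
  Write $L_i[m]=\prod_pM_{i,p}$. Then $J=\prod_pJ_p$, where $J_p$ is
  the closed group generated by $M_{1,p}$ and $M_{2,p}$. Choose $k$ so
  that the multiplication map from $A=(L_1\times L_2)^k$ to $L$ is
  dominant. This map is smooth on a dense open subset $A'$ of $A$. Let
  $\nu_p$ be the image of the Haar probability measure of
  $(M_{1,p}\times M_{2,p})^k$. If $\sigma$ is an irreducible
  representation of $J_p$ and $P_i=P_{M_{i,p}}$, then
  $\sigma(\nu_p)=(P_1P_2)^k$, and therefore
  \begin{equation} \label{equation: power}
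    \|P_1P_2\|^{2k}=\|(P_1P_2P_1)^k\|\le\|\sigma(\nu_p)\|.
  \end{equation}
  Put $\delta=\epsilon^{2k}$. We make two claims.
  \begin{enumerate}
  \item[(a)] For every $p$, the group $J_p$ is open in $L(\Z_p)$, and
    $\|\sigma(\nu_p)\|\le\delta$ for all but finitely many $\sigma$.
  \item[(b)] For almost all $p$, we have $J_p=L_p^+$, and
    $\|\sigma(\nu_p)\|\le\delta$ for all nontrivial $\sigma$.
  \end{enumerate}
  Granting these, we can choose $m'$ so that the $p$-component of
  $L[m']$ lies in $J_p$ and in the kernel of every $\sigma$ with
  $\|\sigma(\nu_p)\|>\delta$, for all $p$. An irreducible
  representation of $J$ is a tensor product $\bigotimes_p\sigma_p$. If
  it is nontrivial on the normal subgroup $L[m']$, then
  $\|\sigma_p(\nu_p)\|\le\delta$ for some $p$, and the lemma follows
  from \eqref{equation: power}.

  Since $A\setminus A'$ has measure zero, $\nu_p$ is absolutely
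  continuous with respect to the Haar measure of $L(\Z_p)$. So $J_p$
  has positive measure and is open. The rest of Claim (a) is the
  Riemann--Lebesgue lemma.

  For Claim (b), take $p$ large. By Lemma
  \ref{lemma: approximation}(a), the set $(M_{1,p}\times M_{2,p})^k$ is
  a union of $\gg p^{\dim A}$ residue discs, of which
  $O(p^{\dim A-1})$ reduce to points outside $A'$. By Hensel's lemma,
  the uniform measure on any other disc is carried to the uniform
  measure on a residue disc of $L(\Z_p)$. The number of these discs
  with a given image is $O(p^{\dim A-\dim L})$. Hence
  $\nu_p=\nu'+\nu''$, where $\nu''$ is a positive measure of mass
  $O(1/p)$, and $\nu'$ has a density between $0$ and $\kappa$ with
  respect to the Haar probability measure of $L(\Z_p)$. Here $\kappa$
  does not depend on $p$. It follows that
  $[L(\Z_p):J_p]\le2\kappa<p$. A pro-$p$ group must then act trivially
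  on $L(\Z_p)/J_p$, so $J_p\supseteq L_p^+$. The reverse inclusion is
  clear.

  The Plancherel formula on $J_p$ gives
  $\dim\sigma\cdot\|\sigma(\nu')\|^2\le\kappa^2$. This settles the case
  $\dim\sigma>(2\kappa/\delta)^2$. In the other case, Jordan's theorem
  shows that the finite group $\sigma(J_p)$ has an abelian normal
  subgroup of index less than $p$. As $\sigma(J_p)$ is generated by
  elements of $p$-power order, it is abelian and $\sigma$ is a
  character. A nontrivial character of $J_p$ is nontrivial on $M_{1,p}$
  or on $M_{2,p}$, and then $\sigma(\nu_p)=0$.
\end{proof}

\section{Boundary divisors on $X_N$} \label{section: boundary}
In this section we assume that $U$ is a surface and that
$\Gamma=\Gamma(3)$. Then $\Gamma$ is neat, so each of its subgroups has
connected Zariski closure. Put $K=\ol\Gamma$. Choose a smooth
projective surface $X\supseteq U$ such that $D=X\setminus U$ is a
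divisor with simple normal crossings, and let $X_N$ be the
normalization of $X$ in $U_N$. The group $K$ acts on $X_N$ through its
quotient $\Gamma/\Gamma(N)$. Let $\sC_N$ be the set of irreducible
curves in $X_N\setminus U_N$.

Locally, $X_N\to X$ is dominated by a cover
$(z,w)\mapsto(z^e,w^e)$. Thus $X_N$ has quotient singularities, and
intersection numbers on $X_N$ are defined as rational numbers.
Moreover, distinct curves above the same component of $D$ are disjoint,
and through a point above a node of $D$ there pass exactly two boundary
branches, one above each branch of $D$.

It will be convenient to have boundary curves at infinite level. For
each component $C$ of $D$, fix a small tubular neighborhood $T_C$, and
for each node $x\in C\cap C'$, fix a coordinate bidisc
$T_x\subseteq T_C\cap T_{C'}$. Let $\wt U\to U$ be the cover with group
$\Gamma$. By a \emph{curve above $C$} we mean a connected component of
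the preimage of $T_C\setminus D$ in $\wt U$. Let $\sC$ be the set of
all these curves, so that $\sC_N=\Gamma(N)\backslash\sC$. Two curves
above distinct components $C$ and $C'$ are \emph{adjacent} if they
contain a common component of the preimage of $T_x\setminus D$ for some
$x\in C\cap C'$. Two members of $\sC_N$ meet exactly when they are the
images of equal or adjacent curves.

For a curve $c$ above $C$, let $\Gamma_c$ be its stabilizer in
$\Gamma$. This is the image of $\pi_1(T_C\setminus D)$, so it is
finitely generated. Put $K_c=\ol\Gamma_c$, and let $L_c$ be the Zariski
closure of $\Gamma_c$. For each node $x$ on $C$, the curves adjacent to
$c$ at $x$ form one $\Gamma_c$-orbit, and we let $c_x$ be one of them.

\begin{Lemma} \label{lemma: Lc}
  The group $L_c$ is admissible.
\end{Lemma}

\begin{proof}
  A loop around $C$ is central in $\pi_1(T_C\setminus D)$. Its
  monodromy is quasi-unipotent, hence unipotent by neatness, and
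  $\Gamma_c$ preserves the associated weight filtration of $V_\Q$. By
  \cite[Theorems 4.12 and 6.16]{Schmid}, the graded pieces underlie
  polarizable variations of Hodge structure on the complement of the
  nodes in $C$. They have invariant lattices, so the connected group
  $L_c$ acts on their sum through a semisimple group. The kernel of
  this action is unipotent.
\end{proof}

To a function $a:\sC_N\to\Q$ we attach the divisor
$$
D_a=\sum_{E\in\sC_N}a(E)e_EE,
$$
where $e_E$ is the ramification index of $X_N\to X$ along $E$. We also
regard $a$ as a function on $\sC$. For $c$ above $C$, define
\begin{equation} \label{equation: L}
  \sL a(c)=(C\cdot C)\,a(c)+\sum_x\int_{K_c}a(kc_x)\,dk.
\end{equation}
The sum is over the nodes on $C$, and the integral is the average of
$a$ over a $\Gamma_c$-orbit in $\sC_N$.

\begin{Lemma} \label{lemma: intersection}
  If $E\in\sC_N$ is the image of a curve $c$ above $C$, then
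  $$
  D_a\cdot E=\deg(E/C)\,\sL a(c).
  $$
\end{Lemma}

\begin{proof}
  Near $E$, the pullback of $C$ is $e_EE$. By the projection formula,
  the curves above $C$ contribute $\deg(E/C)(C\cdot C)a(c)$. Now let
  $x\in C\cap C'$, let $y\in E$ lie above $x$, and let $E'$ be the
  other boundary curve through $y$. Near $y$, the pullback of $C'$ is
  $e_{E'}E'$. Its local intersection number with $E$ is thus the
  ramification index of $E\to C$ at $y$. These indices add up to
  $\deg(E/C)$, and $\Gamma_c$ permutes the points $y$ transitively.
  This gives the term of \eqref{equation: L} belonging to $x$.
\end{proof}

Let $\sZ$ be the space of all functions $a:\sC\to\Q$ that factor
through some $\sC_N$ and satisfy $\sL a=0$. By the lemma, taking
divisors gives a $\Gamma$-equivariant embedding
\begin{equation} \label{equation: embedding}
  \sU\otimes\Q\subseteq\sZ.
\end{equation}
Also, a homologically trivial boundary divisor on a resolution of $X_N$
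is the pullback of its image in $X_N$, because the exceptional curves
are negative definite. The Gysin sequence therefore gives
\begin{equation} \label{equation: Betti}
  b_1(U_N)-b_1(\ol U_N)\le\dim\sZ.
\end{equation}

We next study sets $Y\subseteq\sC$ that are nonempty and connected
under adjacency. We write $Y_N$ both for the image of $Y$ in $\sC_N$
and for the corresponding connected curve on $X_N$. Let $L_Y$ be the
admissible group generated by the groups $L_c$, $c\in Y$. The set $Y$
may be infinite. Even so, the next lemma separates $Y_N$ from some of
its translates.

\begin{Lemma} \label{lemma: separation}
  Let $L$ be an admissible group with $L_Y\subseteq L\subsetneq G$.
  There are a nonconstant regular function $f$ on $G$ and a number $R$
  with the following properties.
  \begin{enumerate}
  \item[(a)] We have $f(\Gamma)\subseteq\Z$, and $f(gl)=f(g)$ for all
    $l\in L$.
  \item[(b)] If $\gamma\in\Gamma$ and $|f(\gamma)|>R$, then the curves
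    $Y_N$ and $\gamma Y_N$ are disjoint for all $N>R+|f(\gamma)|$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  By Chevalley's theorem, $L$ is the stabilizer of a line in a
  representation of $G$ over $\Q$. As $L$ has no nontrivial characters,
  it fixes the line pointwise. Projecting to a suitable summand, we
  obtain a nontrivial $\Q$-irreducible representation $W$ of $G$ and a
  nonzero vector $v\in W$ fixed by $L$. Since $V_\Q$ is faithful and
  self-dual, we may assume that $W\subseteq T=V_\Q^{\otimes n}$ and
  $v\in V^{\otimes n}$.

  The generic Mumford--Tate group is connected and normalizes $G$. So
  the $W$-isotypic part of $T$ is a subvariation, and the polarization
  is nondegenerate on it. In particular, $W$ is self-dual. Choose a
  $G$-invariant bilinear form $\Psi$ on $T$ that is nondegenerate on
  $W$ and integral on $V^{\otimes n}$, and put
  $$
  f(g)=\Psi(v,gv).
  $$
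  Then Part (a) holds. The vectors $gv-v$ span $W$, so $f$ is not
  constant.

  Regard the vectors of $T$ as flat sections on $\wt U$, and let
  $\|\cdot\|$ be the Hodge norm. By the theorem of the fixed part
  \cite[Theorem 7.22]{Schmid}, $\Psi$ has constant norm. Thus, for some
  constant $\kappa$, we have
  \begin{equation} \label{equation: Hodge norm}
    |f(\gamma)|\le\kappa\,\|v\|\,\|\gamma v\|
  \end{equation}
  at every point of $\wt U$. The function $\|v\|^2$ is
  plurisubharmonic. Indeed, the Hodge metric is a pluriharmonic map to
  the symmetric space of inner products on $T_\R$ \cite{Simpson}, and
  the squared length of a fixed vector is a convex function on that
  space.

  Let $c\in Y$ lie above $C$. Since $\Gamma_c$ fixes $v$, the
  restriction of $\|v\|^2$ to $c$ descends to a function $h_c$ on
  $T_C\setminus D$. A section invariant under local monodromy has
  bounded norm near the center of a punctured disc
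  \cite[Theorem 6.6]{Schmid}. Applying this and the maximum principle
  to one coordinate at a time, we see that $h_c$ is locally bounded
  near $D$. Hence it extends, by upper limits, to a plurisubharmonic
  function on $T_C$. The extension is constant on the compact curve
  $C$. Adjacent curves of $Y$ give the same function near the relevant
  node, so the constant has one value $\rho$ for all $c\in Y$. By
  equivariance, the constant for $\gamma Y$ and $\gamma v$ is also
  $\rho$.

  Put $R=\kappa\rho$. Suppose that a curve of $Y$ is equal or adjacent
  to a curve of $\gamma Y$. Letting a point that lies in both tend to
  the boundary in \eqref{equation: Hodge norm}, we get
  $|f(\gamma)|\le R$. Consequently, if $Y_N$ meets $\gamma Y_N$, then
  $|f(\gamma'\gamma)|\le R$ for some $\gamma'\in\Gamma(N)$. But
  $f(\gamma'\gamma)\equiv f(\gamma)\bmod N$, and Part (b) follows.
\end{proof}

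By a \emph{pencil} we mean a morphism $\varphi:X_{N_0}\to B$, for some
$N_0$, onto a smooth projective curve and with connected fibers. Let
$F$ be a general fiber, and let $\Delta_\varphi$ be the image of
$\pi_1(F\cap U_{N_0})$ in $\Gamma(N_0)$. It is a finitely generated
normal subgroup of $\Gamma(N_0)$, so its Zariski closure $G_\varphi$ is
a connected normal subgroup of $G$. For a multiple $N$ of $N_0$, let
$X_N\to B_N\to B$ be the Stein factorization. Then $B_N\to B$ is Galois
and
\begin{equation} \label{equation: Stein}
  \Gal(B_N/B)=\Gamma(N_0)/\Delta_\varphi\Gamma(N).
\end{equation}
A boundary curve is \emph{horizontal} if its image in $X_{N_0}$
dominates $B$, and a function on $\sC$ is \emph{vertical} if it
vanishes on all horizontal curves. We call $\varphi$ \emph{special} if
$G_\varphi\ne G$.

\begin{Lemma} \label{lemma: pencil}
  Let $\varphi$ be a pencil.
  \begin{enumerate}
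  \item[(a)] The number of $\Delta_\varphi$-orbits of horizontal curves
    in $\sC_N$ is bounded as $N$ runs through the multiples of $N_0$.
  \item[(b)] If $\varphi$ is special, then for some $i$ the period map
    of $\g_i$ is constant along the general fibers of $\varphi$. In
    particular, $d_i=1$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Let $F_N$ be a fiber of $X_N\to B_N$ above $F$. Every horizontal
  curve meets $F_N$, and distinct ones meet it at distinct points. As
  $\Delta_\varphi$ is transitive on the points of $F_N$ above any point
  of $F$, the number of orbits is at most $\#(F\setminus U_{N_0})$.

  If $G_\varphi\ne G$, then $G_\varphi$ centralizes some $\g_i$. The
  variation $\g_i$ has trivial monodromy on $F\cap U_{N_0}$, so it is
  constant there by the theorem of the fixed part.
\end{proof}

\begin{Lemma} \label{lemma: negativity}
  Assume that $L_Y\ne G$. Then either the intersection matrix of $Y_N$
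  is negative definite for some $N$, or there is a special pencil
  $\varphi$ with $G_\varphi\subseteq L_Y$.
\end{Lemma}

\begin{proof}
  Assume that no $Y_N$ is negative definite. We first construct a
  pencil. Take $f$ and $R$ from Lemma \ref{lemma: separation} with
  $L=L_Y$. Since $f$ is nonconstant and integer-valued on $\Gamma$, the
  elements of $\Gamma$ with $|f|\le R$ lie in a proper Zariski closed
  subset of $G$. So there are $\gamma_1,\gamma_2\in\Gamma$ such that
  $|f|>R$ at $\gamma_1$, $\gamma_2$, and $\gamma_1^{-1}\gamma_2$. For a
  large $N_0$, the curves $Y_{N_0}$, $\gamma_1Y_{N_0}$, and
  $\gamma_2Y_{N_0}$ are then pairwise disjoint.

  By the Hodge index theorem, $Y_{N_0}$ supports no divisor of positive
  square. It is connected and not negative definite. By the
  Perron--Frobenius theorem, it is therefore the support of an
  effective divisor $E$ with $E\cdot E=0$. The pullbacks of $E$,
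  $\gamma_1E$, and $\gamma_2E$ to a resolution of $X_{N_0}$ are
  connected and pairwise disjoint, and the Hodge index theorem shows
  that their classes are proportional. Now Totaro
  \cite[Theorem 2.1]{Totaro} proved that on a smooth projective
  variety, three pairwise disjoint connected effective divisors with
  proportional rational classes are rational multiples of fibers of a
  morphism with connected fibers onto a curve. In our case this
  morphism contracts the exceptional curves, because they are
  orthogonal to the pullback of $E$. We obtain a pencil
  $\varphi:X_{N_0}\to B$ that contracts $Y_{N_0}$.

  For each multiple $N$ of $N_0$, the connected curve $Y_N$ lies in the
  fiber of $X_N\to B_N$ above some point $b_N$. By Zariski's lemma, a
  proper subset of the components of a connected fiber is negative
  definite. So $Y_N$ is the whole fiber. By \eqref{equation: Stein}, it
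  is stable under $\Delta_\varphi$.

  Write $G=G_\varphi G'$ as an almost direct product. We claim that
  $L_YG'=G$. If not, apply Lemma \ref{lemma: separation} with
  $L=L_YG'$. The resulting function $f$ is invariant under $G'$, so it
  is nonconstant on $G_\varphi$ and hence unbounded on
  $\Delta_\varphi$. Then $Y_N$ and $\gamma Y_N$ are disjoint for some
  $\gamma\in\Delta_\varphi$ and all large $N$, which is a
  contradiction.

  Finally, let $\Theta$ be the group generated by the groups
  $\Gamma_c\cap\Gamma(N_0)$, $c\in Y$. It is Zariski dense in $L_Y$. It
  fixes $b_N$, so its image in $\Gal(B_N/B)$ is cyclic. By
  \eqref{equation: Stein}, the commutator subgroup of $\Theta$ lies in
  $\Delta_\varphi\Gamma(N)$ for every multiple $N$ of $N_0$. Hence it
  lies in $\ol\Delta_\varphi$, and $[L_Y,L_Y]\subseteq G_\varphi$. By
  the claim, $[L_Y,L_Y]$ maps onto the semisimple group $G/G'$, which
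  has the same dimension as $G_\varphi$. We conclude that
  $G_\varphi=[L_Y,L_Y]\subseteq L_Y\ne G$.
\end{proof}

\section{The space $\sZ$ and the group $\sU$}
All the results in the introduction will be deduced from the following
statement.

\begin{Proposition} \label{proposition: main}
  In the setting of Section \ref{section: boundary}, let $\sZ'$ be an
  infinite-dimensional $\Gamma$-stable subspace of $\sZ$. Then some
  nonzero element of $\sZ'$ is vertical for some special pencil.
\end{Proposition}

We assume that no such element exists and derive a contradiction in
three steps.
\begin{enumerate}
\item[(a)] An orthonormal sequence in $\sZ'\otimes\R$ defines a nonzero
  solution of $\sL a=0$ with values in an ultrapower of $L^2(K)$. On
  this space, Lemma \ref{lemma: compactness} becomes an exact identity
  between projections indexed by admissible groups.
\item[(b)] One of these projections cuts the solution down to a set of
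  curves whose groups $L_c$ do not generate $G$.
\item[(c)] By Lemma \ref{lemma: negativity}, each connected component
  of this set is negative definite at some finite level. A maximum
  principle shows that it cannot carry the solution.
\end{enumerate}

\subsection{The limit solution}
Let $K$ act on $L^2(K)$ by right translations $r(k)$. For
$a\in\sZ\otimes\R$ and $c\in\sC$, define $a_c\in L^2(K)$ by
$a_c(k)=a(kc)$. For $\gamma\in\Gamma$ and $c$ above $C$, we have
\begin{equation} \label{equation: system}
  a_{\gamma c}=r(\gamma)a_c, \qquad P_{K_c}a_c=a_c, \qquad
  (C\cdot C)\,a_c+\sum_xP_{K_c}a_{c_x}=0.
\end{equation}
The last equation is the condition $\sL a(kc)=0$ for all $k\in K$.
Give $\sZ\otimes\R$ the norm $\|a\|^2=\sum_c\|a_c\|^2$, where the sum
contains one curve above each component of $D$. Choose an orthonormal
sequence $a^{(1)},a^{(2)},\ldots$ in $\sZ'\otimes\R$. For each $c$, the
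sequence $a_c^{(n)}$ tends weakly to $0$.

Fix a nonprincipal ultrafilter on the positive integers. Let $\sH$ be
the ultrapower of $L^2(K)$, that is, the Hilbert space of bounded
sequences modulo those whose norms tend to $0$ along the ultrafilter.
Bounded operators on $L^2(K)$ act on $\sH$ term by term, and this
respects norms, products, and adjoints. The sequences $(a_c^{(n)})_n$
define vectors $\alpha_c\in\sH$. These vectors have norm at most $1$,
are not all zero, and satisfy \eqref{equation: system}.

Let $L\subseteq G$ be admissible. By Lemma \ref{lemma: approximation},
we have $L[m]\subseteq G[m]\subseteq K$ for sufficiently divisible $m$.
The projections $P_{L[m]}$ increase as $m$ becomes more divisible, and
we let $\Pi_L$ be their strong limit as operators on $\sH$. Clearly
$\Pi_{L'}\le\Pi_L$ when $L\subseteq L'$.

\begin{Lemma} \label{lemma: projections}
  The projections $\Pi_L$ have the following properties.
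  \begin{enumerate}
  \item[(a)] If $L$ is generated by $L_1$ and $L_2$, then
    $\Pi_{L_1}\Pi_{L_2}=\Pi_L$.
  \item[(b)] We have $\Pi_{L_c}\alpha_c=\alpha_c$. If
    $L_c\subseteq L$, then $\Pi_L$ commutes with $P_{K_c}$ and with
    $r(\gamma)$ for $\gamma\in\Gamma_c$.
  \item[(c)] If $L=G$, or if $L$ contains $G_\varphi$ for a special
    pencil $\varphi$, then $\Pi_L\alpha_c=0$ for all $c$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Since $(1-P_{L[m']})(1-\Pi_L)=1-\Pi_L$, Lemma
  \ref{lemma: compactness} shows that the operator
  $P_{L_1[m]}P_{L_2[m]}(1-\Pi_L)$ has arbitrarily small norm, and so is
  zero. In the limit we get
  $\Pi_{L_1}\Pi_{L_2}=\Pi_{L_1}\Pi_{L_2}\Pi_L=\Pi_L$.

  By Lemmas \ref{lemma: approximation} and \ref{lemma: Lc}, the group
  $K_c$ contains some $L_c[m]$. This gives the first assertion of Part
  (b). The second holds because $K_c$ normalizes each $L[m]$ when
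  $L_c\subseteq L$.

  For Part (c), let $m$ be sufficiently divisible, and let $M$ be
  $G[m]$ or $G_\varphi[m]$. We must show that $P_M\alpha_c=0$. The
  sequence $P_Ma_c^{(n)}$ tends weakly to $0$, so it suffices to show
  that it lies in a finite-dimensional space. This is clear for
  $M=G[m]$, which is open in $K$. Let $M=G_\varphi[m]$. As $M$ is
  normal in $K$, we have $P_Ma_c=(a^M)_c$, where $a^M$ is the average
  of the $M$-translates of $a$. If $a\in\sZ'$, then $a^M$ is an
  $M$-invariant element of $\sZ'$. By our assumption, it is determined
  by its values on the horizontal curves. Now $M$ has finite index in
  $\ol\Delta_\varphi$ by Lemma \ref{lemma: approximation}(b). By Lemma
  \ref{lemma: pencil}(a), it has a bounded number of orbits on the
  horizontal curves of $\sC_N$. So the $M$-invariant elements of $\sZ'$
  form a finite-dimensional space, as required.
\end{proof}

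\subsection{Restriction to a proper subgroup}
For the trivial group $L$, the projection $\Pi_L$ is the identity. We
may therefore choose an admissible group $L\subseteq G$ of largest
dimension such that the function
$$
\beta(c):=\|\Pi_L\alpha_c\|
$$
is not identically zero. By Lemma \ref{lemma: projections}(c), we have
$L\ne G$, and $L$ contains no group $G_\varphi$ with $\varphi$ special.

Suppose that $\beta(c)>0$, and let $L'$ be generated by $L$ and $L_c$.
Then
$$
\Pi_{L'}\alpha_c=\Pi_L\Pi_{L_c}\alpha_c=\Pi_L\alpha_c\ne0,
$$
so $L_c\subseteq L$ by the choice of $L$. Applying $\Pi_L$ to
\eqref{equation: system} and using Lemma \ref{lemma: projections}(b),
we find that
\begin{equation} \label{equation: subsolution}
  |C\cdot C|\,\beta(c)\le\sum_x\beta(c_x), \qquad
  \beta(\gamma c_x)=\beta(c_x)\quad\text{for }\gamma\in\Gamma_c.
\end{equation}
Let $Y$ be a connected component of the set $\{c:\beta(c)>0\}$. Then
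$L_Y\subseteq L$, so the second alternative in Lemma
\ref{lemma: negativity} is excluded. Fix $N$ such that $Y_N$ is
negative definite.

\subsection{The maximum principle}
By Lemma \ref{lemma: intersection}, there is a function
$w:\sC_N\to\Q$, supported on $Y_N$, with $\sL w=-1$ on $Y_N$. It is
nonnegative. To see this, write $D_w=D^+-D^-$ with $D^\pm$ effective
and without common components. If $D^-\ne0$, then
$D_w\cdot D^-=D^+\cdot D^--D^-\cdot D^->0$, contrary to $\sL w=-1$.
For $c\in Y$ above $C$, the equation $\sL w(c)=-1$ now shows that
$C\cdot C<0$, that $w(c)>0$, and that
\begin{equation} \label{equation: supersolution}
  \sum_x\int_{K_c}w(kc_x)\,dk=|C\cdot C|\,w(c)-1.
\end{equation}
Since $\beta\le1$ and $w$ takes finitely many values, the number
$$
\lambda:=\sup_{c\in Y}\frac{\beta(c)}{w(c)}
$$
is finite and positive.

Let $c\in Y$. If $\beta(c_x)>0$, then by
\eqref{equation: subsolution} all the curves $\gamma c_x$ with
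$\gamma\in\Gamma_c$ belong to $Y$, and
$\beta(c_x)=\beta(\gamma c_x)\le\lambda w(\gamma c_x)$. Thus the
inequality
$$
\beta(c_x)\le\lambda\int_{K_c}w(kc_x)\,dk
$$
holds for every node $x$ on $C$. Together with
\eqref{equation: subsolution} and \eqref{equation: supersolution}, it
yields
$$
\frac{\beta(c)}{w(c)}\le
\lambda\left(1-\frac1{|C\cdot C|\,w(c)}\right).
$$
As $c$ varies in $Y$, the right-hand side takes finitely many values,
all smaller than $\lambda$. This contradicts the definition of
$\lambda$ and proves Proposition \ref{proposition: main}. \qed

\subsection{Proofs of the theorems}
We return to a general $U$. Replacing $U$ by $U_3$, we may assume that
$\Gamma=\Gamma(3)$. If $G$ is trivial, the tower is finite and there is
nothing to prove. If $G$ is nontrivial and $U$ is a curve, then
$\sU_i=\sU$ for all $i$, so Theorem \ref{theorem: structure} is clear
and Theorem \ref{theorem: finite generation} does not apply. We
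therefore assume that $\dim U\ge2$.

Embed $U$ in a projective space and let $S\subseteq U$ be a very
general linear section of dimension $2$. It has the following
properties.
\begin{enumerate}
\item[(i)] It is smooth and connected, and $\pi_1(S)\to\pi_1(U)$ is
  surjective.
\item[(ii)] The period map of $\g_i$ on $S$ has generic rank
  $\min(d_i,2)$.
\item[(iii)] If $d_i=1$ and $u\in\sU\setminus\sU_i$, then
  $du\wedge dt_i$ does not vanish identically on the preimage of $S$.
\end{enumerate}
Property (i) is the Lefschetz theorem for quasi-projective varieties
\cite[Part II]{Goresky-MacPherson}. Since $\sU$ is countable, (ii) and
(iii) only require a tangent plane of $S$ to avoid countably many
proper analytic conditions. By (i), the preimage $S_N$ of $S$ in $U_N$
is the level $N$ cover of $S$, and $H^1(U_N,\Z)\to H^1(S_N,\Z)$ is
injective. As $u\mapsto du/(2\pi iu)$ embeds $\sU(N)$ in
$H^1(U_N,\Z)$, restriction to $S$ is injective on $\sU$. From now on
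$\sZ$ denotes the space attached to $S$. By
\eqref{equation: embedding}, it contains $\sU\otimes\Q$.

\begin{proof}[Proof of Theorem \ref{theorem: structure}]
  The $\Gamma$-module $\sU\otimes\Q$ is a union of representations of
  finite groups, so it is semisimple. Let $\sZ'$ be a $\Gamma$-stable
  complement to the sum of the submodules $\sU_i\otimes\Q$, and suppose
  that $\sZ'$ is infinite-dimensional. Proposition
  \ref{proposition: main} gives a nonconstant unit $u\in\sZ'$ whose
  restriction to $S_N$, for a suitable $N$, has a vertical divisor for
  some special pencil. This restriction has no zero or pole on a
  general fiber of $X_N\to B_N$, so it is constant on that fiber. By
  Lemma \ref{lemma: pencil}(b), the same is true of the period map of
  some $\g_i$. Then $d_i=1$ by (ii), and $u\in\sU_i$ by (iii). This
  contradicts the choice of $\sZ'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: finite generation}]
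  By Theorem \ref{theorem: structure}, the group $\sU$ has finite rank.
  Choose $N_1$ so that $\sU(N_1)$ has the same rank. For $u\in\sU$,
  some power of $u$ has level $N_1$. So
  $$
  \chi_u(\gamma):=\gamma u/u
  $$
  is a character of $\Gamma(N_1)$. It is trivial on some $\Gamma(N)$,
  and hence extends continuously to the closure of $\Gamma(N_1)$. By
  Lemma \ref{lemma: approximation}(c), there are only finitely many
  such characters. The kernel of $u\mapsto\chi_u$ is $\sU(N_1)$, which
  therefore has finite index in $\sU$. This proves Part (a).

  By (ii) and Lemma \ref{lemma: pencil}(b), there is no special pencil
  for $S$. Proposition \ref{proposition: main} with $\sZ'=\sZ$ then
  shows that $\sZ$ is finite-dimensional. The number
  $b_1(U_N)-b_1(\ol U_N)$ is the dimension of the weight $2$ quotient
  of $H^1(U_N,\Q)$. An injection of mixed Hodge structures is injective
  on the graded pieces. So this number does not decrease when $U_N$ is
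  replaced by a finite \'etale cover or by $S_N$, and Part (b) follows
  from \eqref{equation: Betti}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: Shimura}]
  We may shrink $\Lambda$ and assume that it is neat. Then
  $\Lambda\backslash\sD$ is smooth and quasi-projective
  \cite{Baily-Borel}. It carries a homogeneous polarizable variation of
  $\Z$-Hodge structure whose monodromy is given by a faithful
  representation of $\mathbf G$ (see \cite[\S8]{Milne}). Restrict this
  variation to $U=\Lambda\backslash(\sD\setminus H)$. The groups
  $\Gamma(N)$ are cofinal among the congruence subgroups, and
  $G=\mathbf G$ by the Borel density theorem. The Lie algebra is
  $\Q$-simple and its period map is an immersion, so
  $d_1=\dim\sD\ge2$. Theorem \ref{theorem: finite generation}(a) gives
  the first assertion.

  If the real rank is at least $2$, the irreducible lattice $\Gamma(N)$
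  has finite abelianization \cite[Chapter IV]{Margulis}. Taking for
  $\ol U_N$ a compactification of $\Gamma(N)\backslash\sD$, we get
  $b_1(\ol U_N)=0$. The second assertion now follows from Theorem
  \ref{theorem: finite generation}(b), since the first Betti number
  does not increase on passing to a quotient by a finite group.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary: hypersurfaces}]
  For plane cubics, $U_N$ dominates the modular curve $Y(N)$, and the
  Siegel units show that $\sU$ has infinite rank. For quadrics and
  cubic surfaces, the monodromy is finite. In all other cases, $V$ has
  rank at least $6$ and $G$ is the full symplectic or special
  orthogonal group \cite{Beauville}, so its Lie algebra is simple. By
  the infinitesimal Torelli theorem \cite{Griffiths}, $d_1$ is the
  number of moduli, which is at least $2$. Hence Theorem
  \ref{theorem: finite generation} applies.
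\end{proof}

\begin{thebibliography}{99}

\bibitem{Andre}
Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and
the theorem of the fixed part}, Compositio Math. \textbf{82} (1992),
1--24.

\bibitem{Arapura}
D.~Arapura, \emph{Geometry of cohomology support loci for local
systems. I}, J. Algebraic Geom. \textbf{6} (1997), 563--597.

\bibitem{Baily-Borel}
W.~L. Baily and A.~Borel, \emph{Compactification of arithmetic
quotients of bounded symmetric domains}, Ann. of Math. (2) \textbf{84}
(1966), 442--528.

\bibitem{Beauville}
A.~Beauville, \emph{Le groupe de monodromie des familles universelles
d'hypersurfaces et d'intersections compl\`etes}, Lecture Notes in Math.
1194, Springer, 1986, 8--18.

\bibitem{Borcherds}
R.~E. Borcherds, \emph{Automorphic forms with singularities on
Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem{Bruinier}
J.~H. Bruinier, \emph{Borcherds products on $O(2,l)$ and Chern classes
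of Heegner divisors}, Lecture Notes in Math. 1780, Springer, 2002.

\bibitem{Clery-Gritsenko}
F.~Cl\'ery and V.~Gritsenko, \emph{Siegel modular forms of genus $2$
with the simplest divisor}, Proc. London Math. Soc. (3) \textbf{102}
(2011), 1024--1052.

\bibitem{Deligne}
P.~Deligne, \emph{Th\'eorie de Hodge. II}, Publ. Math. IH\'ES
\textbf{40} (1971), 5--57.

\bibitem{deShalit-Goren}
E.~de Shalit and E.~Z. Goren, \emph{On special values of theta
functions of genus two}, Ann. Inst. Fourier \textbf{47} (1997),
775--799.

\bibitem{Goresky-MacPherson}
M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer,
1988.

\bibitem{Griffiths}
P.~A. Griffiths, \emph{On the periods of certain rational integrals. I,
II}, Ann. of Math. (2) \textbf{90} (1969), 460--541.

\bibitem{Hain}
R.~Hain, \emph{Torelli groups and geometry of moduli spaces of curves},
Current topics in complex algebraic geometry, MSRI Publ. 28, Cambridge
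Univ. Press, 1995, 97--143.

\bibitem{Kordek-Margalit}
K.~Kordek and D.~Margalit, \emph{Representation stability in the level
$4$ braid group}, Math. Z. (2022).

\bibitem{Kubert-Lang}
D.~S. Kubert and S.~Lang, \emph{Modular units}, Grundlehren Math. Wiss.
244, Springer, 1981.

\bibitem{Margulis}
G.~A. Margulis, \emph{Discrete subgroups of semisimple Lie groups},
Springer, 1991.

\bibitem{McCarthy}
J.~D. McCarthy, \emph{On the first cohomology group of cofinite
subgroups in surface mapping class groups}, Topology \textbf{40}
(2001), 401--418.

\bibitem{Milne}
J.~S. Milne, \emph{Shimura varieties and moduli}, Handbook of moduli,
Vol. II, International Press, 2013, 467--548.

\bibitem{Nori-Zariski}
M.~V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.

\bibitem{Nori}
M.~V. Nori, \emph{On subgroups of $\GL_n(\F_p)$}, Invent. Math.
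\textbf{88} (1987), 257--275.

\bibitem{Sarnak-Xue}
P.~Sarnak and X.~Xue, \emph{Bounds for multiplicities of automorphic
representations}, Duke Math. J. \textbf{64} (1991), 207--227.

\bibitem{Schmid}
W.~Schmid, \emph{Variation of Hodge structure: the singularities of the
period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem{Simpson}
C.~T. Simpson, \emph{Higgs bundles and local systems}, Publ. Math.
IH\'ES \textbf{75} (1992), 5--95.

\bibitem{Totaro}
B.~Totaro, \emph{The topology of smooth divisors and the arithmetic of
abelian varieties}, Michigan Math. J. \textbf{48} (2000), 611--624.

\end{thebibliography}

\end{document}
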